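\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fI}{\mathfrak I}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}

\title{Centralizers of local charges of the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integrals of normally ordered differential polynomials in the stress tensor of a two-dimensional conformal field theory form a Lie algebra, the algebra of local charges. Three infinite commutative subalgebras of it have long been known: the quantum KdV family and two families of type $A_2^{(2)}$.

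We prove that for generic central charge there is nothing else. Modulo the centre, any two linearly independent commuting charges, of arbitrary spins and not necessarily homogeneous, lie in one of these three families. For every central charge we prove an analogue of Schur's theorem: the centralizer of a non-central charge is commutative.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the classification of integrable structures of the Virasoro algebra, that is, of commuting families of local charges
$$
\oint p(T,\partial T,\partial^2T,\ldots)\,dx ,
$$
where $T$ is the stress tensor and $p$ is a normally ordered polynomial. The charges $\oint 1$ and $\oint T$ are central and will be discarded. The others form a Lie algebra $\fV_c$, graded by spin and depending on the central charge $c$ (definition \ref{D:charges}).

The history of the known examples is as follows. Commuting charges of low spins were found by Sasaki and Yamanaka \cite{SY}, Kupershmidt and Mathieu \cite{KM}, and Eguchi and Yang \cite{EY}. They are the integrals of motion in Zamolodchikov's theory of integrable perturbations \cite{Zam}. The perturbation $\Phi_{1,3}$ gives the quantum KdV family, with spins $3,5,7,\ldots$, on which the theory of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ} is built. The perturbations $\Phi_{1,2}$ and $\Phi_{2,1}$ give two families with spins $5,7,11,13,\ldots$. Feigin and Frenkel \cite{FF} proved that all these charges exist and commute.

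To our knowledge, it has remained open whether the list is complete. The problem of classifying commuting families of local charges is discussed by Vitchev \cite{Vit1}, who approaches it for free bosons by computation in low spins. The recent paper \cite{Vit2} verifies gap and multiplicity statements for the $A_2^{(2)}$ series through spin $13$. The uniqueness results valid in all spins concern the KdV family, in particular the centralizer of $\oint T^2$; see Zhao \cite{Zhao} and Yanagida \cite{Yan}. They do not exclude further families, which could begin at arbitrarily high spin.

Our main result, theorem \ref{T:generic}, solves the problem for generic $c$. \emph{If $c$ lies outside a countable set of algebraic numbers, then any two linearly independent commuting elements of $\fV_c$ belong to one of the three known families.} When the spins are bounded, only finitely many values of $c$ are excluded. A second result, theorem \ref{T:Schur}, holds \emph{for every $c$: the centralizer of a non-zero element of $\fV_c$ is commutative, and if its dimension exceeds one, then each of its non-zero elements is a non-zero multiple of some $\oint T^r$ plus terms with fewer factors.} We do not determine the exceptional values of $c$, and at these values only the second result is proved.

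The classical counterpart of the main result is the theorem of Sanders and Wang \cite{SW} on homogeneous evolution equations $u_t=u_n+\ldots$ with a higher symmetry. Passing to the limit $c\to\infty$ does not reduce our problem to theirs, for three reasons. The limiting equation might have no linear term. Several quantum families might have the same limit. Finally, the charges need not be homogeneous. We exclude the first possibility in proposition \ref{P:leading}, and deal with the other two by showing that the classical hierarchies are infinitesimally rigid (proposition \ref{P:rigid}).

The main tool is Schur's calculus of fractional powers of a differential operator \cite{Schur}. We apply it to the linearisation of a Hamiltonian flow, as in the symmetry approach of Shabat and his school \cite{MSS}. From \cite{SW} we take the use of the symbolic method and of a theorem of Beukers \cite{Beu}; see \cite{MNW} for a survey. These tools extract conserved charges of spins $3$ and $5$ from a commuting pair of arbitrary spins, and the problem comes down to a cubic equation with three simple roots.

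Here is the plan of the paper.

In section \ref{S:algebra} we define $\fV_c$ and describe its two classical limits.

In section \ref{S:Schur} we use roots of linearised flows to find the leading coefficients of commuting Hamiltonians and to construct the charges of spins $3$ and $5$.

In section \ref{S:rigid} we recall the three families and prove their rigidity.

In section \ref{S:class} we prove the two classification theorems.

Throughout, $K$ is an algebraically closed field of characteristic zero and $R$ is a commutative $K$-algebra.

\subsection{List of notations}

1. $\cA=K[u_0,u_1,\ldots]$, where $u=u_0$ and $\partial u_i=u_{i+1}$. The variable $u_i$ has \emph{degree} $1$ and \emph{weight} $i+2$. The class of $p$ modulo total derivatives is $\int p$. Its \emph{spin} is the weight of $p$ minus one. The word ``homogeneous'' refers to spin.

2. $\fL=\bigoplus_{s\ge3}\fL_s\subset\cA/\partial\cA$ is spanned by the classes of monomials of degree at least $2$, and is graded by spin. For $P\in\fL$, the component of degree $r$ is $P^{(r)}$, and the non-zero component of highest degree is $\sigma(P)$.

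3. $F_s=\frac12\int uu_{s-3}$ for odd $s\ge3$. These elements span the part of $\fL$ of degree $2$. Note that $\fL_3=KF_3$ and $\fL_4=0$.

4. $X_P$, $\partial_P$, $\ell_P$ are the flow of $P$, the associated derivation and the linearisation of the flow; $\rho_j(Q)$ is the trace of a fractional power of $\ell_Q$ (section \ref{S:roots}).

5. $S_0=\{3,5,7,\ldots\}$ and $S_1=S_2=\{s\ge5\mid \gcd(s,6)=1\}$.

\section{The Lie algebra $\fV_c$ and its classical limits}
\label{S:algebra}

We use the language of vertex algebras and Poisson vertex algebras from \cite{Kac}, \cite{BDK}. Let $V_c$ be the universal Virasoro vertex algebra of central charge $c\in K$. It is freely generated by a field $T$ of weight $2$ with
$$
[T_\lambda T]=\partial T+2\lambda T+\frac{c}{12}\lambda^3 .
$$
The space $V_c/\partial V_c$ is a Lie algebra with bracket $[\int a,\int b]=\int a_{(0)}b$. This is the commutator of the corresponding charges, and spin is additive under it.

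\begin{defin}
\label{D:charges}
The \emph{algebra of local charges} $\fV_c$ is the part of $V_c/\partial V_c$ of spin at least $3$. It is complementary to the span of the central elements $\int1$ and $\int T$. We write $C(P)$ for the centralizer of $P$ in $\fV_c$.
\end{defin}

For $\gamma\in K$ define a Poisson bracket on $\cA/\partial\cA$ by
\begin{equation}
\label{E:bracket}
\{P,Q\}_\gamma=\int\delta Q\cdot\cD_\gamma(\delta P),\qquad
\cD_\gamma=\gamma\partial^3+2u\partial+u_1 ,
\end{equation}
where $\delta$ is the variational derivative. We abbreviate $\{\,,\}_1$ to $\{\,,\}$.

Choose monomials whose classes form a basis of $\fL$. Replacing $u_i$ by $\partial^iT$ and fixing a normal ordering of each monomial, we get a linear map $\fL\to\fV_c$.

\begin{lem}
\label{L:limits}
This map is bijective. There is a family of spin-preserving Lie brackets $[\,,]_{\hbar,\gamma}$ on $\fL$, with structure constants in $\mathbb Q[\hbar,\gamma]$, such that:
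\begin{enumerate}
\item $[\,,]_{1,c/12}$ is the bracket of $\fV_c$, and for $\hbar\ne0$ the graded algebra $(\fL,[\,,]_{\hbar,\gamma})$ is isomorphic to $\fV_{12\gamma/\hbar}$;
\item $[\,,]_{0,\gamma}=\{\,,\}_\gamma$;
\item if $P,Q\ne0$ commute in $\fV_c$, then $\{\sigma(P),\sigma(Q)\}_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Regard $c$ as an indeterminate of degree one, and filter $V_c$ by degree. The associated graded object is the Poisson vertex algebra $\mathbb Q[c][u_0,u_1,\ldots]$ with $\{u_\lambda u\}=u_1+2\lambda u+c\lambda^3/12$. On its part of positive weight $\partial$ is injective, so passing to the associated graded commutes with taking the cokernel of $\partial$. This proves the first claim.

It also shows that the bracket of basis elements of degrees $r,r'$ is a sum of terms $qc^jW$, where $q\in\mathbb Q$, $W$ is a basis element of some degree $l$, and $j+l\le r+r'-1$. The terms with equality make up $\{\,,\}_{c/12}$. Define $[\,,]_{\hbar,\gamma}$ by replacing each term with $q(12\gamma)^j\hbar^{r+r'-1-j-l}W$. The isomorphism in item 1 multiplies elements of degree $r$ by $\hbar^{r-1}$. Item 2 is clear. For item 3, note that the terms with $l=r+r'-1$ make up $\{\,,\}_0$.
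\end{proof}

From now on we identify $\fV_c$ with $\fL$ as a vector space. We will also need the vacuum eigenvalue of a charge.

\begin{lem}
\label{L:character}
There is a linear map $\chi:\fV_c\to K[\Delta]$ which vanishes on commutators, and such that $\chi(P)$ is monic of degree $r$ whenever $\sigma(P)=\int u^r$.
\end{lem}

\begin{proof}
The algebra $\fV_c$ acts on a Verma module by zero modes on the cylinder, where $T(x)=\sum L_ne^{-nx}-c/24$; see \cite{Zhu}, \cite{BLZ}. This action commutes with $L_0$. Hence $P$ multiplies the highest vector, of weight $\Delta$, by a scalar $\chi(P)$, and $\chi$ kills commutators. The zero mode of a monomial of degree $r$ is a sum of products of at most $r$ operators $L_n$ with increasing indices, and its part of length $r$ is given by the classical expression. Only the products $L_0^j$ contribute to $\chi$. The claim follows.
\end{proof}

\section{Schur theory for linearised flows}
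\label{S:Schur}

\subsection{Roots and traces}
\label{S:roots}

Let $\cK$ be an algebraic closure of the field of fractions of $\cA$. The derivations $\partial$ and $\partial/\partial u_i$ extend to $\cK$, the kernel of $\partial$ is $K$, and \eqref{E:bracket} defines a Lie bracket on $\cK/\partial\cK$. For $X\in\cK$ put $X_*=\sum_i(\partial X/\partial u_i)\partial^i$. For $P\in\cK/\partial\cK$ put
$$
X_P=\cD_\gamma(\delta P),\qquad
\partial_P=\sum_i\partial^i(X_P)\frac{\partial}{\partial u_i},\qquad \ell_P=(X_P)_* .
$$
Then $\partial_PQ=\{P,Q\}_\gamma$, the map $P\mapsto\partial_P$ is a Lie algebra homomorphism, and
\begin{equation}
\label{E:ell}
\ell_P=\cD_\gamma\circ(\delta P)_*+\delta P\cdot\partial+2\partial(\delta P).
\end{equation}
The operator $(\delta P)_*$ is self-adjoint. If the density $p$ of $P$ depends only on $u_0,\ldots,u_j$, then
\begin{equation}
\label{E:hessian}
(\delta P)_*=(-1)^j\frac{\partial^2p}{\partial u_j^2}\,\partial^{2j}+\mbox{terms of lower order}.
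\end{equation}
See \cite{BDK} for these facts. By the \emph{order} and the \emph{leading coefficient} of $P$ we mean those of $\ell_P$.

If $\{P,Q\}_\gamma=0$, then $\partial_PX_Q=\partial_QX_P$. Linearising this equality gives
\begin{equation}
\label{E:zc}
\partial_P(\ell_Q)-\partial_Q(\ell_P)=[\ell_P,\ell_Q],
\end{equation}
where derivations act on operators coefficientwise.

For a pseudo-differential operator $A=\sum a_i\partial^i$ put $\Tr A=\int a_{-1}$. This functional vanishes on commutators \cite{Adler}. If $Q$ has order $m>0$, then $\ell_Q$ has an $m$-th root $L\in\cK((\partial^{-1}))$ \cite{Schur}, and we put
$$
\rho_j(Q)=\Tr L^j .
$$

\begin{lem}
\label{L:trace}
Let $\{P,Q\}_\gamma=0$, where $P,Q$ have orders $n,m\ge2$ and leading coefficients $a,b$. Then $a^m/b^n\in K$, and for all $j\in\mathbb Z$
\begin{equation}
\label{E:trace}
\{P,\rho_j(Q)\}_\gamma=\frac jm\Tr\bigl(L^{j-m}\,\partial_Q(\ell_P)\bigr).
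\end{equation}
\end{lem}

\begin{proof}
The coefficient of $\partial^{n+m-1}$ in \eqref{E:zc} gives $na\,\partial b=mb\,\partial a$, which is the first claim.

The derivation $\cT=\partial_P-\ad\ell_P$ satisfies $\cT(L^m)=\partial_Q(\ell_P)$ by \eqref{E:zc}. Since $\Tr$ kills commutators,
$$
\partial_P\Tr L^j=\Tr\cT(L^j)=j\Tr\bigl(L^{j-1}\cT(L)\bigr)=\frac jm\Tr\bigl(L^{j-m}\cT(L^m)\bigr).
$$
This is \eqref{E:trace}.
\end{proof}

\subsection{Leading coefficients}

\begin{lem}
\label{L:first_order}
Let $P\in\fL$ have order $n\ge2$. Suppose that $Q\in\cK/\partial\cK$ commutes with $P$ and that $X_Q=\varphi u_1$, where $\varphi$ depends only on $u$. Then $\varphi$ is constant.
\end{lem}

\begin{proof}
Let $a\in\cA$ be the leading coefficient of $P$, and put $\theta=\partial_Q-\varphi\partial$. The coefficient of $\partial^n$ in \eqref{E:zc} gives $\theta(a)=-n\varphi'u_1a$. We have $\theta(u)=0$, $\theta(u_1)=\varphi'u_1^2$, and for $j\ge2$
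$$
\theta(u_j)=(j+1)\varphi'u_1u_j+\mbox{terms depending only on }u,\ldots,u_{j-1}.
$$
Write $a$ as a polynomial in $u_2,u_3,\ldots$ over $K[u,u_1]$. Order its monomials lexicographically, with higher variables more significant, and let $h\prod u_j^{i_j}$ be the largest term. If $\varphi'\ne0$, comparing the coefficients of this monomial gives
$$
u_1\frac{\partial h}{\partial u_1}=-\Bigl(n+\sum_j(j+1)i_j\Bigr)h .
$$
This is impossible for a non-zero polynomial $h$.
\end{proof}

\begin{prop}
\label{P:leading}
Let $P,Q\in\fL$ be linearly independent, with $\{P,Q\}_\gamma=0$.
\begin{enumerate}
\item If $\gamma=1$, then the leading coefficients of $P$ and $Q$ are constant.
\item If $\gamma=0$, then $P$ and $Q$ are integrals of polynomials in $u$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0\ne W\in\fL$ the operator $(\delta W)_*$ is non-zero and self-adjoint, so it has even order $2j$. If $\gamma=1$, then $W$ has order $2j+3$ by \eqref{E:ell}. If $\gamma=0$ and $j\ge1$, then $W$ has order $2j+1$ and its leading coefficient is divisible by $u$. If $\gamma=0$ and $j=0$, then $W=\int p(u)$ and $X_W=(2up''+p')u_1$. Here $2up''+p'$ is not constant, because $\deg p\ge2$.

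Consider the plane spanned by $P$ and $Q$. If $\gamma=0$ and the plane contains an element of the last kind, then by lemma \ref{L:first_order} all its non-zero elements are of that kind, and we are done. So assume that all its non-zero elements have order at least $3$. By lemma \ref{L:trace}, two of them with equal orders have proportional leading coefficients. After a change of basis we may therefore assume that $P,Q$ have orders $3\le n<m$.

Let $a,b$ be their leading coefficients. We claim that $a$ is constant. For $\gamma=0$ this is a contradiction, which proves item 2. For $\gamma=1$ it implies that $b$ is constant, hence so is the leading coefficient of every non-zero element of the plane, which proves item 1.

Take $j=-1$ in \eqref{E:trace}. The operator on the right has order at most $n-m-1\le-2$. Hence $P$ commutes with $W=\rho_{-1}(Q)=\int\rho$, where $\rho=b^{-1/m}$ is a non-zero constant multiple of $a^{-1/n}$.

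Suppose that $a$ is not constant, and let $u_j$ be the highest variable occurring in it. Choose an irreducible factor $f$ of $a$ which involves $u_j$, and write its multiplicity as $ne$, so that $e$ is a positive rational number. Then
\begin{equation}
\label{E:pole}
\frac1\rho\frac{\partial^2\rho}{\partial u_j^2}
=e(e+1)\frac{(\partial f/\partial u_j)^2}{f^2}+\ldots,
\end{equation}
where the dots stand for a rational function with at most a simple pole along $f$. Thus \eqref{E:pole} has a double pole along $f$.

Let $\gamma=1$, or $\gamma=0$ and $j\ge1$. By \eqref{E:ell} and \eqref{E:hessian}, $W$ has order at least $3$, and its leading coefficient is $\pm\partial^2\rho/\partial u_j^2$ or $\pm2u\,\partial^2\rho/\partial u_j^2$ respectively. The $n$-th power of this coefficient is a rational function with a pole along $f$. But by lemma \ref{L:trace} it is a constant multiple of a positive power of $a$, a contradiction.

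There remains the case $\gamma=0$, $j=0$. Then $a\in uK[u]$, so the Puiseux expansion of $\rho$ at $u=0$ begins with $Cu^{-e}$ for some $C\neq0$ and $e>0$. We have $X_W=\varphi u_1$ with
$$
\varphi=2u\rho''+\rho'=Ce(2e+1)u^{-e-1}+\ldots,
$$
which contradicts lemma \ref{L:first_order}.
\end{proof}

Until the end of section \ref{S:rigid} we take $\gamma=1$.

\begin{defin}
An element of $\fL\otimes R$ is \emph{monic of order $n$} if it is the sum of $F_n$, of terms of spin $n$ and degree at least $3$, and of terms of spin less than $n$. In particular, $n$ is odd.
\end{defin}

\begin{cor}
\label{C:monic}
Two linearly independent commuting homogeneous elements of $\fL$ have different odd spins and are scalar multiples of monic elements.
\end{cor}

\begin{proof}
If $P$ has spin $s$, then the coefficient of $\partial^{s-i}$ in $\ell_P$ has weight $i$. So the leading coefficient is constant exactly when $P^{(2)}\ne0$. If the two spins were equal, some non-zero linear combination would have no component of degree $2$, contrary to proposition \ref{P:leading}.
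\end{proof}

\subsection{The charges $\rho_3$ and $\rho_5$}

If $Q\in\fL\otimes R$ is monic of order $m$, then $\ell_Q=\partial^m+\ldots$ has a unique root $L=\partial+\ldots$ with coefficients in $\cA\otimes R$. We always use this root. Formulas \eqref{E:zc} and \eqref{E:trace} remain valid over $R$, with the same proofs. The components of $\rho_j(Q)$ have spin at most $j$. From now on we drop the central terms $\int1$ and $\int u$, so that $\rho_j(Q)\in\fL\otimes R$.

\begin{lem}
\label{L:conserved}
Let $P,Q\in\fL\otimes R$ be commuting monic elements of orders $n<m$. Then
$$
\{P,\rho_3(Q)\}=0,\qquad \{P,\rho_5(Q)\}=\mu\{Q,F_3\},
$$
where $\mu\in R$ depends only on the components of highest spin of $P$ and $Q$. If $m\ge n+4$, then $\mu=0$.
\end{lem}

\begin{proof}
The coefficient of $\partial^{n-i}$ in $\ell_P$ and the coefficient of $\partial^{j-m-i}$ in $L^{j-m}$ have weight at most $i$. Their parts of weight exactly $i$ depend only on the components of highest spin. Hence the right side of \eqref{E:trace} is a linear combination of terms $\int f\,\partial_Q(g)$, where $f,g$ are monomials, $g\ne1$, and the weight of $fg$ is at most $j+1-(m-n)$.

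Since $\int u$ is central, such a term vanishes if $fg$ has degree one. Since $m-n\ge2$, for $j\le5$ the only other possibility is $fg=u^2$. It requires $j=5$ and $m=n+2$, with equality in all the weight estimates. The corresponding terms are multiples of $\partial_QF_3$.
\end{proof}

To compute these charges we evaluate them on constants. Setting $u_1=u_2=\ldots=0$ turns $P\in\fL\otimes R$ into a polynomial $\bar P(u)$. It turns $\ell_P$ into a polynomial $\omega_P(k,u)$, where $k$ stands for $\partial$. By \eqref{E:ell} and the self-adjointness of $(\delta P)_*$, the polynomial $\omega_P$ is odd in $k$. For monic $P$ put
$$
v_P=\partial_k\omega_P|_{k=0},\qquad
w_P=\frac{\partial_u\omega_P}{\partial_k\omega_P-v_P}\in k^{-1}R[u][[k^{-2}]] .
$$
This ratio is familiar from the theory of linear waves on a slowly varying background, cf.\ \cite{El}.

\begin{lem}
\label{L:constants}
\begin{enumerate}
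\item If monic elements $P$ and $Q$ commute, then $w_P=w_Q$.
\item Let $Q$ be monic of order $m$, and put $N=\omega_Q^{j/m}=k^j+\ldots$. Up to terms of degree at most one in $u$, the polynomial $\bar\rho_j(Q)$ is the coefficient of $k^{-1}$ in $N$. Moreover,
$$
\partial_uN=w_Q\,\partial_kN+O(k^{j-1-m}).
$$
\end{enumerate}
\end{lem}

\begin{proof}
1. Modulo terms containing at least two derivatives in total, $X_P=v_Pu_1$ and $X_Q=v_Qu_1$. So the terms of \eqref{E:zc} whose coefficients contain exactly one derivative give
$$
v_P\,\partial_u\omega_Q-v_Q\,\partial_u\omega_P
=\partial_k\omega_P\,\partial_u\omega_Q-\partial_k\omega_Q\,\partial_u\omega_P .
$$
This is the required equality.

2. Evaluation on constants is a ring homomorphism on pseudo-differential operators, which gives the first claim. The second follows from $\partial_u\omega_Q-w_Q\partial_k\omega_Q=-w_Qv_Q=O(k^{-1})$.
\end{proof}

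For $a\in K$ and $b\in R$ put
$$
H(a,b)=\int\Bigl(-\frac{u_1^2}2+\frac{au^3}3+\frac{bu^2}2\Bigr).
$$

\begin{lem}
\label{L:values}
Let $Q$ be monic of order $m$, and let primes denote derivatives in $u$.
\begin{enumerate}
\item If $m\ge5$ and $w_Q=w_{F_3}$, then $\rho_3(Q)=3F_3$.
\item If $m\ge7$, $a\in\{1/4,4\}$ and $w_Q=w_{H(a,b)}$, then
$$
\bar\rho_5(Q)''=(2a+2)\Bigl(2au+\frac35b\Bigr).
$$
\end{enumerate}
\end{lem}

\begin{proof}
1. We have $\omega_{F_3}=k^3+3uk$, so $w_Q=k^{-1}$. Write $N=k^3+N_1k+N_{-1}k^{-1}+\ldots$. Lemma \ref{L:constants} gives $N_1'=3$ and $N_{-1}'=N_1$. Hence $N_{-1}''=3$.

2. Put $A=2a+2$. The assumption on $a$ means that $A^2=25a$. By \eqref{E:ell},
$$
\omega_{H(a,b)}=k^5+(Au+b)k^3+(5au^2+3bu)k .
$$
With $t=(Au+b)/5$ and $\eta=3b/A-2b/5$ we get
$$
w_Q=\frac A5\cdot\frac{k^2+2t+\eta}{k(k^2+3t)}
=\frac A5\bigl(k^{-1}+(\eta-t)k^{-3}+3t(t-\eta)k^{-5}+\ldots\bigr).
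$$
Write $N=k^5+N_3k^3+N_1k+N_{-1}k^{-1}+\ldots$, and denote $d/dt$ by a dot. Lemma \ref{L:constants} gives
$$
\dot N_3=5,\qquad \dot N_1=5(\eta-t)+3N_3,\qquad
\dot N_{-1}=15t(t-\eta)+3(\eta-t)N_3+N_1 .
$$
Hence $\ddot N_{-1}=10t+5\eta=2Au+15b/A$. It remains to multiply by $(A/5)^2=a$.
\end{proof}

\section{Rigidity of the three hierarchies}
\label{S:rigid}

In this section $K=\mathbb C$.

\subsection{The known families}

Put $a_0=3/2$, $a_1=1/4$, $a_2=4$. The flow of $H(a,0)$ is
$$
u_t=u_5+(2a+2)uu_3+(6a+1)u_1u_2+5au^2u_1 .
$$
For $a=a_0,a_1,a_2$ this is the fifth order KdV, the Sawada--Kotera and the Kaup--Kupershmidt equation respectively. We use the existence theorem for their quantum hierarchies in the following form.

\begin{thm}[Feigin--Frenkel \cite{FF}]
\label{T:FF}
For each $i=0,1,2$ there are elements $I^i_s\in\fL_s\otimes\mathbb C[[\hbar]]$, $s\in S_i$, which commute with respect to $[\,,]_{\hbar,1}$ and whose classical limits $H^i_s=I^i_s|_{\hbar=0}$ are non-zero, with $H^i_5=H(a_i,0)$.
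\end{thm}

\begin{rem}
This is the result of \cite[\S 4.7]{FF} for the affine algebras $A_1^{(1)}$ and $A_2^{(2)}$. It says that the classical integrals of motion of the affine Toda theory, one for each exponent, have commuting deformations in the coupling constant $\beta^2$. These are local charges of the Virasoro algebra attached to either node of the Dynkin diagram. For both nodes, $\hbar=12/c$ is a local parameter at $\beta^2=0$. The classical Miura map is injective on $\fL$, so regularity at $\hbar=0$ means the same in terms of the free field and in terms of $u$. The algebra $A_1^{(1)}$ gives $i=0$, and the two nodes of $A_2^{(2)}$ give $i=1,2$. For the identification of the classical limits see \cite{DS}, \cite{FG}.
\end{rem}

By corollary \ref{C:monic} we may rescale the $I^i_s$ so that they are monic. Denote by $\fh^i$ the span of the elements $H^i_s$, $s\in S_i$. Note that $H^0_3=F_3$.

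\subsection{Symbols}

The rule
$$
\int u_{i_1}\cdots u_{i_r}\longmapsto\sum_{\pi\in\mathfrak S_r}\xi_{\pi(1)}^{i_1}\cdots\xi_{\pi(r)}^{i_r}
$$
identifies the part of $\fL$ of degree $r$ with the symmetric polynomials on the hyperplane $\xi_1+\ldots+\xi_r=0$. We use this identification without further notation. Elements of spin $s$ become polynomials of degree $s+1-2r$. Put $p_s=\sum\xi_i^s$, and let $e_2,e_3$ be the elementary symmetric polynomials.

When elements of degrees $r$ and $r'$ are bracketed, the summand $\partial^3$ of $\cD_1$ contributes to degree $r+r'-2$, and the rest contributes to degree $r+r'-1$. In $\{F_s,\cdot\}$ the summand $\partial^3$ acts as multiplication by $p_s$. Therefore, for homogeneous monic $P,Q$ of spins $n,m$,
\begin{equation}
\label{E:homological}
\{P,Q\}^{(r)}=p_nQ^{(r)}-p_mP^{(r)}+\ldots\qquad(r\ge3),
\end{equation}
where the dots depend only on the components of $P,Q$ of degree less than $r$.

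The next lemma is the arithmetic input of \cite{SW}. We derive it from the following theorem of Beukers \cite{Beu}: \emph{if $\theta\in\mathbb C$ and $\theta(\theta+1)(\theta^2+\theta+1)\ne0$, then there is at most one integer $n>1$ such that $1+\theta^n=(1+\theta)^n$.}

\begin{lem}
\label{L:gcd}
Let $3\le n<m$ be odd, and let $g$ be the greatest common divisor of $p_n$ and $p_m$ on the hyperplane $\sum_{i=1}^r\xi_i=0$.
\begin{enumerate}
\item If $r=3$, then $g=e_3e_2^\nu$ with $\nu\le2$, and $\nu=0$ if $3$ divides $nm$.
\item If $r\ge4$, then $\deg g\le3$.
\end{enumerate}
\end{lem}

\begin{proof}
At a singular point of the hypersurface $p_n=0$ in $\mathbb P^{r-2}$ all the $\xi_i^{n-1}$ are equal. So there are finitely many such points, and at each of them the $\xi_i$ have the same non-zero absolute value. Each has multiplicity exactly two, because the non-degenerate form $\sum\xi_i^{n-2}\eta_i^2$ does not vanish identically on the hyperplane $\sum\eta_i=0$.

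Let $r=3$. Beukers' theorem, applied to $\xi=(1,\theta,-1-\theta)$, shows that the common zeros of $p_n$ and $p_m$ satisfy $e_2e_3=0$. The zeros of $e_3$ are simple zeros of $p_n$. The two zeros of $e_2$ are $(1,\zeta,\zeta^2)$ with $\zeta$ a primitive cube root of unity. They have the same multiplicity in $p_n$, which is at most two, and which is zero if $3$ divides $n$.

Let $r=4$. The curve $p_n=0$ contains the three lines $\xi_1+\xi_j=0$. Four complex numbers of equal absolute value with zero sum form two opposite pairs, so every singular point lies on one of these lines. Since the multiplicities are two, the residual curve of degree $n-3$ is smooth, hence irreducible (or empty). The residual curves for $n$ and $m$ have different degrees, so $\deg g=3$.

If $r\ge5$, a hypersurface in $\mathbb P^{r-2}$ with finitely many singular points is reduced and irreducible. Hence $g=1$.
\end{proof}

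\begin{cor}
\label{C:unique}
Let $(P,Q)$ and $(P',Q')$ be pairs of homogeneous monic elements of $\fL\otimes R$ of spins $n<m$. Suppose that they agree in degrees less than $r$, and that $\{P,Q\}^{(r)}=\{P',Q'\}^{(r)}=0$.

If $r\ge4$, or if $r=3$ and $3$ divides $nm$, then they agree in degree $r$. In the remaining case $r=3$ there is $\alpha\in R$ such that
\begin{equation}
\label{E:alpha}
(P-P')^{(3)}=\alpha\frac{p_n}{e_2e_3},\qquad (Q-Q')^{(3)}=\alpha\frac{p_m}{e_2e_3}.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{E:homological}, $p_n(Q-Q')^{(r)}=p_m(P-P')^{(r)}$. Expanding in a basis of $R$ over $K$, we see that $(P-P')^{(r)}=hp_n/g$ and $(Q-Q')^{(r)}=hp_m/g$, where $h$ is a form of degree $\deg g+1-2r$. For $r\ge4$ this degree is negative. For $r=3$ the form $h$ is symmetric of degree $2\nu-2$. So it is zero if $\nu=0$, and a multiple of $e_2^{\nu-1}$ otherwise.
\end{proof}

Apply this to the pairs $(H^i_5,H^i_s)$ and $(H^0_5,H^0_s)$. For $r=3$ we have $p_5=-5e_2e_3$, and the symbol of $\int u^3$ is $6$. Hence for all $s\in S_1$
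\begin{equation}
\label{E:alpha_i}
(H^i_s-H^0_s)^{(3)}=\alpha_i\frac{p_s}{e_2e_3},\qquad \alpha_i=\frac{3-2a_i}5 .
\end{equation}
The three numbers $\alpha_0=0$, $\alpha_1=1/2$, $\alpha_2=-1$ are distinct. In particular, the spaces $\fh^i$ have pairwise zero intersections.

\subsection{Homogeneous commuting pairs}

Over a field the next statement can be deduced from \cite{SW}. We need it over the dual numbers as well.

\begin{prop}
\label{P:pairs}
Let $R=K$ or $R=K[\varepsilon]/(\varepsilon^2)$. If $P,Q\in\fL\otimes R$ are commuting homogeneous monic elements of spins $n<m$, then $(P,Q)=(H^i_n,H^i_m)$ for some $i$ with $n,m\in S_i$.
\end{prop}

\begin{proof}
If $3$ divides $nm$, then $(P,Q)=(H^0_n,H^0_m)$ by corollary \ref{C:unique} and induction on the degree. So let $n,m\in S_1$, and define $\alpha\in R$ by \eqref{E:alpha} with $(P',Q')=(H^0_n,H^0_m)$. By the same induction it suffices to prove that $\alpha$ is one of the $\alpha_i$.

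{\bf Interpolation.} Let $P(\tau),Q(\tau)$ be the polynomials of degree at most two in $\tau$ which take the values $H^i_n,H^i_m$ at $\tau=\alpha_i$, $i=0,1,2$. Their components of degree $2$ are constant. By \eqref{E:alpha_i}, their components of degree $3$ are affine functions of $\tau$, equal to those of $P,Q$ at $\tau=\alpha$.

It follows that $\{P(\tau),Q(\tau)\}^{(4)}$ has degree at most two in $\tau$. It vanishes at three points, hence identically. By corollary \ref{C:unique}, $Q$ and $Q(\alpha)$ agree in degrees at most $4$.

Write $\rho_3(Q(\tau))=\kappa(\tau)F_3$. Let $\ell^{(1)}$ and $\ell^{(2)}$ be the parts of $\ell_{Q(\tau)}$ whose coefficients have degree $1$ and $2$ in the $u_i$. The number $\kappa(\tau)$ is the sum of an expression linear in $\ell^{(2)}$ and an expression quadratic in $\ell^{(1)}$. Here $\ell^{(1)}$ depends linearly on the components of $Q(\tau)$ of degrees $2,3$, and $\ell^{(2)}$ on those of degrees $3,4$. Therefore
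$$
\deg\kappa\le2,\qquad\rho_3(Q)=\kappa(\alpha)F_3 .
$$

{\bf The cubic equation.} By lemma \ref{L:conserved}, $\kappa(\alpha)\{P,F_3\}=0$. Since $H^0_n$ commutes with $F_3$, and $p_3=3e_3$, we have
\begin{equation}
\label{E:PF3}
\{P,F_3\}^{(3)}=\{P-H^0_n,F_3\}^{(3)}=-3\alpha\,p_n/e_2 .
\end{equation}
Hence $\alpha\kappa(\alpha)=0$. The same argument applies to the pairs $(H^i_n,H^i_m)$, and gives $\kappa(\alpha_1)=\kappa(\alpha_2)=0$. Lemmas \ref{L:constants} and \ref{L:values} give $\kappa(0)=3$. Thus $\kappa(\tau)=3(1-2\tau)(1+\tau)$, and
$$
\alpha(1-2\alpha)(1+\alpha)=0 .
$$
The ring $R$ is local, so two of these factors are invertible and the third is zero.
\end{proof}

\begin{cor}
\label{C:centralizer}
The centralizer of $H^i_s$ in $(\fL,\{\,,\})$ is $\fh^i$.
\end{cor}

\begin{proof}
The centralizer is graded. By corollary \ref{C:monic} and proposition \ref{P:pairs}, each of its homogeneous elements lies in some $\fh^j$ together with $H^i_s$. This forces $j=i$.
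\end{proof}

\subsection{Infinitesimal deformations}

\begin{prop}
\label{P:rigid}
Let $n<m$ belong to $S_i$, and let $d\ge0$. If $X\in\fL_{n-d}$ and $Y\in\fL_{m-d}$ satisfy
$$
\{H^i_n,Y\}+\{X,H^i_m\}=0,
$$
then $X,Y\in\fh^i$.
\end{prop}

\begin{proof}
Write $H_s$ for $H^i_s$. The elements $P=H_n+\varepsilon X$ and $Q=H_m+\varepsilon Y$ commute over $K[\varepsilon]/(\varepsilon^2)$. If $d=0$, subtract multiples of $H_n,H_m$ from $X,Y$ so as to make $P,Q$ monic. Then $X=Y=0$ by proposition \ref{P:pairs}.

Let $d>0$, so that $P$ and $Q$ are monic. It suffices to show that $X$ commutes with some $H_s$. Indeed, corollary \ref{C:centralizer} then gives $X\in\fh^i$, hence $\{H_n,Y\}=0$, hence $Y\in\fh^i$.

If $i=0$, then by lemma \ref{L:values} the charge $\rho_3(Q)$ is an invertible multiple of $F_3=H_3$. It commutes with $P$ by lemma \ref{L:conserved}, and we are done. From now on let $i\in\{1,2\}$, so that $m\ge7$.

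{\bf Conservation of $\rho_5$.} We claim that $\{P,\rho_5(Q)\}=0$. Choose $l\in S_i$ with $l>m$, and put $M=\ell_{H_l}^{1/l}=\partial+O(\partial^{-1})$. Let $\cT=\partial_{H_m}-\ad\ell_{H_m}$. By \eqref{E:zc}, $\cT(M^l)$ has order at most $m-2$, so $\cT(M)$ has order at most $m-1-l<0$. The operator $\partial_{H_m}(M)$ also has negative order. Therefore so does $[\ell_{H_m}-M^m,M]$.

Suppose that $\ell_{H_m}-M^m=f\partial^e+\ldots$ with $f\ne0$ and $0\le e<m$. The coefficient of $\partial^e$ in the commutator is $-\partial f$, so $f$ is constant. This is impossible, since $f$ has weight $m-e>0$. Thus $\ell_{H_m}=M^m+O(\partial^{-1})$. Taking roots gives $\ell_{H_m}^{5/m}=M^5+O(\partial^{4-m})$, whence $\rho_5(H_m)=\rho_5(H_l)$.

Since $l\ge n+4$, this charge commutes with $H_n$ by lemma \ref{L:conserved}. Now let $\mu$ be the constant of that lemma for the pair $(P,Q)$. It is the same as for $(H_n,H_m)$, so $\mu\{H_m,F_3\}=0$. But $\{H_m,F_3\}\ne0$ by corollary \ref{C:centralizer}. Hence $\mu=0$, which proves the claim.

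{\bf Computation of $\rho_5$.} By corollary \ref{C:centralizer}, $\rho_5(H_m)$ is a multiple of $H_5=H(a_i,0)$. By lemmas \ref{L:constants} and \ref{L:values}, the factor is $2a_i+2$. The coefficient of $\varepsilon$ in $\rho_5(Q)$ has spin less than $5$, so it is a multiple of $F_3$. Thus
$$
\rho_5(Q)=(2a_i+2)H(a_i,b),\qquad b\in\varepsilon K .
$$
Both $Q$ and $H(a_i,b)$ commute with $P$, so $w_Q=w_{H(a_i,b)}$. We can now compute $\bar\rho_5(Q)''$ in two ways, from the last formula and from lemma \ref{L:values}. This gives
$$
2a_iu+b=2a_iu+\tfrac35b .
$$
Hence $b=0$. So $P$, and therefore $X$, commutes with $H_5$.
\end{proof}

\section{Classification theorems}
\label{S:class}

We begin with the statement which holds for all central charges. For $P=\int T^2$, item 3 below is the known uniqueness of the quantum KdV charges, cf.\ \cite[Th.~5.3]{Zhao}.

\begin{thm}
\label{T:Schur}
Let $c\in\mathbb C$ be arbitrary, and let $0\ne P\in\fV_c$ satisfy $\dim C(P)>1$.
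\begin{enumerate}
\item For every non-zero $Q\in C(P)$, the element $\sigma(Q)$ is a multiple of some $\int u^r$.
\item The algebra $C(P)$ is commutative, and its elements are determined by their vacuum eigenvalues $\chi$.
\item If $P$ is homogeneous, then $C(P)$ is graded. It is zero in every even spin and at most one-dimensional in every odd spin.
\end{enumerate}
Moreover, for given $n,m$ there are, up to scalar factors, only finitely many linearly independent commuting pairs of spins $n,m$.
\end{thm}

\begin{proof}
There is $Q\in C(P)$ such that $\sigma(Q)$ and $\sigma(P)$ are linearly independent: take an element not proportional to $P$ and, if necessary, subtract a multiple of $P$ to lower its degree. For every such $Q$, lemma \ref{L:limits} and item 2 of proposition \ref{P:leading} show that $\sigma(P)$ and $\sigma(Q)$ have the required form. For the remaining $Q$, the element $\sigma(Q)$ is proportional to $\sigma(P)$. This proves item 1.

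By item 1 and lemma \ref{L:character}, $\chi$ is injective on $C(P)$. Since $C(P)$ is a subalgebra and $\chi$ kills commutators, item 2 follows. Item 3 follows from item 1, because $\int u^r$ has spin $2r-1$.

In the last claim we may assume, by item 3, that $n,m$ are odd and different. The commuting pairs form a closed subvariety of $\mathbb P(\fL_n)\times\mathbb P(\fL_m)$. By item 1 it lies in the affine chart where the coefficients of $\int u^{(n+1)/2}$ and $\int u^{(m+1)/2}$ are non-zero. Hence it is finite.
\end{proof}

\begin{thm}
\label{T:generic}
There is a countable set $\Sigma$ of algebraic numbers with the following property. For $c\in\mathbb C\setminus\Sigma$ the algebra $\fV_c$ contains graded commutative subalgebras $\fI^0,\fI^1,\fI^2$ such that:
\begin{enumerate}
\item $\fI^i$ is one-dimensional in each spin $s\in S_i$ and zero in all other spins, and $\fI^i\cap\fI^j=0$ for $i\ne j$;
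\item any two linearly independent commuting elements of $\fV_c$ lie in one of the $\fI^i$.
\end{enumerate}
Thus $C(P)=\fI^i$ for $0\ne P\in\fI^i$, and $C(P)=\mathbb CP$ for every other non-zero $P$. For transcendental $c$ the $\fI^i$ are the Feigin--Frenkel families. For each $N$, items 1 and 2 restricted to spins at most $N$ hold for all but finitely many $c$.
\end{thm}

\begin{proof}
We first work over the field $\mathbb F$ of complex Puiseux series in $\hbar$, with the bracket $[\,,]=[\,,]_{\hbar,1}$. By lemma \ref{L:limits} this is the algebra $\fV_c$ over $\mathbb F$ for $c=12/\hbar$. Let $\fI^i$ be the span of the elements $I^i_s$. Item 1 holds by \eqref{E:alpha_i}. By the \emph{limit} of a non-zero vector over $\mathbb F$ we mean the coefficient of the lowest power of $\hbar$ in it. Limits of commuting elements commute with respect to $\{\,,\}$.

{\bf Homogeneous pairs.} Let $P,Q$ be linearly independent, homogeneous and commuting. If their spins were equal, their span would have a basis with linearly independent limits, contrary to corollary \ref{C:monic}. So let their spins be $n<m$. By the same corollary we may rescale $P,Q$ so that they are monic and contain no negative powers of $\hbar$. By proposition \ref{P:pairs} their limits are $H^i_n,H^i_m$ for some $i$.

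Suppose that the vector $(P-I^i_n,\,Q-I^i_m)$ is non-zero. Its lowest power of $\hbar$ is positive. Let $(X,Y)$ be its limit. Comparing the lowest terms in $[P,Q]=[I^i_n,I^i_m]=0$, we get $\{H^i_n,Y\}+\{X,H^i_m\}=0$. By proposition \ref{P:rigid}, $X,Y\in\fh^i$. But $X$ and $Y$ have no components of degree $2$, so both vanish, a contradiction. Hence $(P,Q)=(I^i_n,I^i_m)$.

{\bf Linearised equation.} Let $X',Y'$ have spins $n-d,m-d$ with $d>0$, and suppose that
\begin{equation}
\label{E:quantum_cocycle}
[I^i_n,Y']+[X',I^i_m]=0 .
\end{equation}
We claim that $X',Y'\in\fI^i$. Subtracting elements of $\fI^i$, we may assume that each of $X',Y'$ has no component of degree $2$ if its spin lies in $S_i$. If $(X',Y')\ne0$, its limit lies in $\fh^i\times\fh^i$ by proposition \ref{P:rigid}. Our normalisation then forces the limit to vanish, a contradiction.

{\bf Arbitrary pairs.} Let $P,Q$ be linearly independent and commuting. After a change of basis in their span, their components of highest spin are linearly independent. These components commute, so we may assume that they are $I^i_n$ and $I^i_m$.

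Suppose that $P,Q$ do not both lie in $\fI^i$. Take the least $d>0$ for which the component $X'$ of $P$ of spin $n-d$ and the component $Y'$ of $Q$ of spin $m-d$ do not both lie in $\fI^i$. Since $\fI^i$ is commutative, the component of spin $n+m-d$ of the equation $[P,Q]=0$ is \eqref{E:quantum_cocycle}. This contradicts the previous step. So item 2 holds over $\mathbb F$.

{\bf Specialisation.} Fix $N\ge7$. Consider the assertion that $\bigoplus_{s\le N}\fL_s$ contains three graded subspaces, commutative for the bracket of $\fV_c$, which satisfy items 1 and 2 in spins at most $N$. This is a first order statement about $c$ with rational coefficients. It holds for the transcendental element $12/\hbar$ of the algebraically closed field $\mathbb F$. By elimination of quantifiers it holds for all complex $c$ outside a finite set $\Sigma_N$ of algebraic numbers.

Put $\Sigma=\bigcup_N\Sigma_N$, and let $c\notin\Sigma$. For each $N$, the three subspaces are exactly the maximal commutative subspaces of dimension greater than one in spins at most $N$. They are therefore compatible as $N$ grows, and their unions are the required subalgebras. If $c$ is transcendental, there is a field isomorphism $\mathbb F\simeq\mathbb C$ taking $12/\hbar$ to $c$. It identifies these subalgebras with the families of theorem \ref{T:FF}.
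\end{proof}

\begin{rem}
The proof gives no description of $\Sigma$. In particular, we do not know whether additional commuting families occur at special algebraic values of $c$. Both theorems concern the universal vertex algebra $V_c$. We make no claim about its proper quotients, the minimal models.
\end{rem}

\begin{ex}
Consider the charges of lowest spins. In spin $3$ there is only $\int T^2\in\fI^0$. The charges of spin $5$, up to a factor, form the projective line spanned by $\int T^3$ and $\int(\partial T)^2$. For $c\notin\Sigma$, exactly three points of this line commute with any further element of $\fV_c$, however large its spin.

The families cannot be mixed. For example, if $0\ne P\in\fI^1$ and $b\ne0$, then $P+b\int T^2$ commutes only with its own multiples.

By theorem \ref{T:Schur}, the same conclusion holds at every central charge for $\int(\partial T)^2$, and for every charge of even spin, such as $\int(\partial T)^3$.
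\end{ex}

\end{document}
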